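# A short proof of the Le Cavil–Oudjane–Russo error bound for non-conservative McKean equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Cavil, Oudjane and Russo showed that a weighted Euler particle scheme, with $N$ particles and step $h$, approximates a non-conservative McKean equation with mean square error $O(h+1/N)$, in the uniform norm and in $L^2$. We give a short, self-contained proof under the same hypotheses. The logarithm of the weight becomes one more coordinate, and a single Gronwall inequality compares the scheme with independent copies of the limit. The same argument proves their propagation of chaos theorem. In two separate complements, we remove their Fourier hypothesis on the kernel and show that their Sobolev hypothesis and the order $h$ are sharp.

## 1. The theorem

Let $\Phi,g,\Lambda$ be Borel functions of $(t,y,z)\in[0,T]\times\mathbb R^d\times\mathbb R$, with values in $\mathbb R^{d\times p}$, $\mathbb R^d$ and $\mathbb R$ respectively. Matrices carry the Frobenius norm. The following are Assumptions 1 and 2 of [LOR2].

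**(H1)**

- $\Phi,g,\Lambda$ are Lipschitz in $(y,z)$, uniformly in $t$, with constants $L_\Phi,L_g,L_\Lambda$.
- $|\Lambda|\le M_\Lambda$, and $\Phi(\cdot,0,0)$ and $g(\cdot,0,0)$ are bounded.
- $K$ is an $L_K$-Lipschitz probability density on $\mathbb R^d$, bounded by $M_K$.
- $\zeta_0$ is a probability measure on $\mathbb R^d$ with finite second moment.

**(H2)** In addition, $\Phi,g,\Lambda$ are $\frac12$-Hölder in $t$, uniformly in $(y,z)$.

Let $W$ be a $p$-dimensional Brownian motion independent of $Y_0\sim\zeta_0$. Writing $\Theta_s=(s,Y_s,u_s(Y_s))$, the equation for the pair $(Y,u)$ is

$$
\begin{gathered}
Y_t=Y_0+\int_0^t\Phi(\Theta_s)\,dW_s+\int_0^t g(\Theta_s)\,ds,\\
u_t=\mathbb E\big[e^{A_t}K(\cdot-Y_t)\big],\qquad A_t=\int_0^t\Lambda(\Theta_s)\,ds .
\end{gathered}
\tag{1}
$$

Let $(Y_0^i,W^i)$, $1\le i\le N$, be independent copies of $(Y_0,W)$. Let $Y^i,A^i,\Theta^i$ be the corresponding solutions of (1).

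For $h=T/n$, put $r(s)=h\lfloor s/h\rfloor$. For $h=0$, put $r(s)=s$. Writing $\tilde\Theta^i_s=(s,\tilde Y^i_s,\tilde u_s(\tilde Y^i_s))$, the particle system is

$$
\begin{gathered}
\tilde Y^i_t=Y^i_0+\int_0^t\Phi(\tilde\Theta^i_{r(s)})\,dW^i_s+\int_0^t g(\tilde\Theta^i_{r(s)})\,ds,\\
\tilde u_t=\frac1N\sum_{j=1}^N e^{\tilde A^j_t}K(\cdot-\tilde Y^j_t),\qquad
\tilde A^i_t=\int_0^t\Lambda(\tilde\Theta^i_{r(s)})\,ds .
\end{gathered}
\tag{2}
$$

Thus $h>0$ gives the Euler scheme and $h=0$ the continuous-time system. At $t=0$, the Euler scheme of [LOR2] uses $\tilde u_0=K*\zeta_0=u_0$ instead of the empirical formula. We allow either convention.

Set $\hat K(\xi)=\int e^{-\mathrm i\xi\cdot y}K(y)\,dy$.

**Theorem 1.** *Assume (H1), and also (H2) if $h>0$. Then (1) and (2) have pathwise unique strong solutions. For all $N\ge1$, $i\le N$ and $t\le T$:*

**(a)** $\ \mathbb E\sup_{s\le T}|\tilde Y^i_s-Y^i_s|^2\le C(h+1/N)$.

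**(b)** *If $\hat K\in L^1$, then* $\ \mathbb E\|\tilde u_t-u_t\|_\infty^2\le C(h+1/N)$.

**(c)** *If $K\in W^{1,2}$, then* $\ \mathbb E\|\tilde u_t-u_t\|_2^2\le C(h+1/N)$.

*For $h=0$, the constant depends only on $T,L_\Phi,L_g,L_\Lambda,M_\Lambda,L_K,M_K$, together with $(2\pi)^{-d}\|\hat K\|_1$ in (b) and $\|\nabla K\|_2$ in (c). For $h>0$, it also depends on the Hölder constants, the bounds on $\Phi(\cdot,0,0)$ and $g(\cdot,0,0)$, and the second moment of $\zeta_0$.*

The case $h>0$ contains the main result of [LOR2], its Theorem 4.2. The case $h=0$ contains its Theorem 3.1, with the same dependence of the constants. Since the $Y^i$ are i.i.d., (a) gives propagation of chaos, which is its Corollary 3.2.

## 2. Previous work and what is new

**The known proof.** The only earlier proof I know is the original one. It treats (1) as a path-dependent equation. For every law $m$ on path space, a function $u^m$ is defined implicitly by a "linking equation". The companion paper [LOR1] supplies the solvability of that equation, the non-anticipativity of $m\mapsto u^m$, and its stability in several metrics. Using these results, [LOR2] compares the limit with the continuous-time particles (Proposition 3.3 and Theorem 3.1). It then compares those particles with the scheme (Proposition 4.1 and Lemmas 4.4 and 6.1). The path-dependent viewpoint persists in the survey [IOR] and in recent work on related models [MTU1, MTU2].

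**Borrowed ideas.** Coupling with independent copies, and the orthogonality argument in Step 2 below, go back to McKean and Sznitman [S]. Treating position and weight as a joint state is the viewpoint of Kurtz and Xiong [KX1, KX2]. They studied particle and Euler errors for weighted empirical measures, evaluated on test functions, for a class of nonlinear SPDEs. Using $\hat K\in L^1$ to control the uniform norm comes from [LOR1]. I claim no novelty for these devices separately, and no result of these papers is used below.

**The simplification** has three parts.

1. With $A$ as a coordinate, $u_t$ is the expectation of an explicit Lipschitz function of the current state. The map $m\mapsto u^m$, its stability theory and all Wasserstein distances disappear.
2. The scheme is compared directly with the limit. No intermediate particle system is needed, and no time regularity of the scheme.
3. The Gronwall argument needs the sampling error only at the position of one particle. Function norms enter afterwards, for sums of independent terms.

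The proof of Theorem 1 uses only elementary Itô calculus, Picard iteration, Gronwall's lemma and Fourier inversion.

**Additional conclusions.** The third point also closes a gap. The $L^2$ bound in [LOR2] is stated for $K\in W^{1,2}$, but its proof invokes Theorem 3.1(1) and Proposition 2.5(5) there, both of which assume $\hat K\in L^1$. Our proofs of (a) and (c) do not use that assumption.

Section 4 proves two further statements, neither of which is needed for Theorem 1.

**Theorem 2.** *Theorem 1(b) holds without the hypothesis $\hat K\in L^1$, with a constant that depends on $d$ instead of $\|\hat K\|_1$.*

**Proposition 3.** *Fix any kernel $K$ as in (H1). Under (H2), the term $h$ in the uniform and $L^2$ bounds cannot be replaced by $o(h)$. Moreover, if the $L^2$ bound holds for all data satisfying (H2), then $K\in W^{1,2}$.*

For example, the Epanechnikov kernel $c(1-|y|^2)_+$ satisfies (H1) and lies in $W^{1,2}$. Its Fourier transform is a multiple of $|\xi|^{-d/2-1}J_{d/2+1}(|\xi|)$, which is not integrable for $d\ge3$. Both error bounds now cover this kernel.

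## 3. Proof of Theorem 1

Constants $C$ may change from line to line, with the dependence stated in the theorem.

### Step 1. The log-weight as a coordinate

Put $w=e^{M_\Lambda T}$. For $x=(y,a)\in\mathbb R^{d+1}$, define a function $F_x$ on $\mathbb R^d$ by

$$F_x(v)=\min(e^a,w)\,K(v-y).$$

Both factors are bounded and Lipschitz, so

$$
0\le F_x\le wM_K,\qquad |F_x(v)-F_{x'}(v')|\le C\big(|x-x'|+|v-v'|\big).
\tag{3}
$$

Set

$$
X=\begin{pmatrix}Y\\A\end{pmatrix},\qquad
Z_t=\begin{pmatrix}t\\W_t\end{pmatrix},\qquad
B=\begin{pmatrix}g&\Phi\\ \Lambda&0\end{pmatrix},
$$

and define $X^i,\tilde X^i,Z^i$ likewise. Since $|\Lambda|\le M_\Lambda$, the weights never exceed $w$. Hence (1) and (2) are equivalent to

$$
X_t=X_0+\int_0^tB(\Theta_s)\,dZ_s,\qquad u_t=\mathbb E F_{X_t},
\tag{4}
$$

$$
\tilde X^i_t=X^i_0+\int_0^tB(\tilde\Theta^i_{r(s)})\,dZ^i_s,\qquad
\tilde u_t=\frac1N\sum_jF_{\tilde X^j_t}.
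\tag{5}
$$

We record two inequalities. For progressively measurable $G$, the Cauchy–Schwarz and Doob inequalities and Itô's isometry give

$$
\mathbb E\sup_{s\le t}\Big|\int_0^sG\,dZ\Big|^2\le(2T+8)\int_0^t\mathbb E|G_s|^2\,ds.
\tag{6}
$$

Next, let $X=(Y,A)$ and $X'=(Y',A')$ be any two random vectors, and put $f=\mathbb EF_X$ and $f'=\mathbb EF_{X'}$. By (3), $|f(v)-f'(v')|\le C(\mathbb E|X-X'|+|v-v'|)$. Therefore

$$
\mathbb E|f(Y)-f'(Y')|^2\le C\,\mathbb E|X-X'|^2.
\tag{7}
$$

*Well-posedness.* The functions $u,\tilde u$ are bounded by $wM_K$, and $B$ has linear growth. So every solution of (4) or (5) satisfies the usual second moment bound for its supremum on $[0,T]$.

Consider the Banach space of continuous adapted processes with $\mathbb E\sup_{t\le T}|X_t|^2<\infty$. The right side of (4), with $u_s=\mathbb EF_{X_s}$, defines a map $\Gamma$ of this space into itself. By (6) and (7),

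$$
\mathbb E\sup_{s\le t}|(\Gamma X)_s-(\Gamma X')_s|^2\le C\int_0^t\mathbb E|X_s-X'_s|^2\,ds .
$$

Thus $\Gamma^k$ has squared Lipschitz constant at most $(CT)^k/k!$, and $\Gamma$ has a unique fixed point. The Picard iterates started from $X_0$ are measurable functions of $(Y_0,W)$, and so is their limit. In particular, the $X^i$ are i.i.d. and share the same $u$.

For $h=0$, (5) is an ordinary SDE in $\mathbb R^{N(d+1)}$, with Lipschitz coefficients by (3). For $h>0$, it is an explicit recursion.

### Step 2. The error in the coefficients

Define the finite, nondecreasing function

$$\Delta(t)=\max_i\,\mathbb E\sup_{s\le t}|\tilde X^i_s-X^i_s|^2 .$$

Split $\tilde u_t-u_t$ into a coupling error and a sampling error:

$$
\tilde u_t-u_t=R_t+\eta_t,\qquad
R_t=\frac1N\sum_j\big(F_{\tilde X^j_t}-F_{X^j_t}\big),\qquad
\eta_t=\frac1N\sum_j\big(F_{X^j_t}-u_t\big).
\tag{8}
$$

By (3) and convexity,

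$$
\mathbb E\|R_t\|_\infty^2\le C\Delta(t).
\tag{9}
$$

Fix $i$ and $t$. The variables $D_j=F_{X^j_t}(Y^i_t)-u_t(Y^i_t)$, $1\le j\le N$, are bounded by $wM_K$. They are also pairwise orthogonal. Indeed, if $j\ne k$, one of the two indices, say $j$, differs from $i$. Conditionally on $(X^l)_{l\ne j}$, the variable $D_k$ is fixed and $D_j$ has mean zero. Hence

$$
\mathbb E|\eta_t(Y^i_t)|^2\le (wM_K)^2/N.
\tag{10}
$$

By (3), $\tilde u_t$ is $C$-Lipschitz, so

$$
|\tilde u_t(\tilde Y^i_t)-u_t(Y^i_t)|\le C|\tilde Y^i_t-Y^i_t|+\|R_t\|_\infty+|\eta_t(Y^i_t)| .
$$

Since $B$ is Lipschitz in $(y,z)$, (9) and (10) give

$$
\mathbb E|B(\tilde\Theta^i_t)-B(\Theta^i_t)|^2\le C\big(\Delta(t)+1/N\big).
\tag{11}
$$

Under the convention $\tilde u_0=u_0$, we use (8) only for $t>0$. At $t=0$, the left sides of (11), (b) and (c) then vanish.

### Step 3. Gronwall's lemma: proof of (a)

We claim that

$$
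\mathbb E|B(\Theta^i_{r(s)})-B(\Theta^i_s)|^2\le Ch.
\tag{12}
$$

This is trivial for $h=0$. For $h>0$, the moment bound gives $\sup_t\mathbb E|B(\Theta^i_t)|^2\le C$. So (6) yields $\mathbb E|X^i_{r(s)}-X^i_s|^2\le Ch$. Applying (7) to these two random vectors gives $\mathbb E|u_{r(s)}(Y^i_{r(s)})-u_s(Y^i_s)|^2\le Ch$. Now (H2) gives (12).

Subtract (4) from (5) and apply (6). Using (11) at time $r(s)\le s$, and then (12), we obtain

$$\Delta(t)\le C\int_0^t\big(\Delta(s)+1/N+h\big)\,ds .$$

Gronwall's lemma gives $\Delta(T)\le C(h+1/N)$, which proves (a).

### Step 4. The two norms

*Proof of (b).* By (8), (9) and Step 3, it suffices to show that $\mathbb E\|\eta_t\|_\infty^2\le C/N$. Fourier inversion for $K$ gives

$$
\|\eta_t\|_\infty\le(2\pi)^{-d}\int|\hat K(\xi)|\,|S(\xi)|\,d\xi,\qquad
S(\xi)=\frac1N\sum_j\Big(e^{A^j_t-\mathrm i\xi\cdot Y^j_t}-\mathbb E\,e^{A_t-\mathrm i\xi\cdot Y_t}\Big).
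$$

By independence, $\mathbb E|S(\xi)|^2\le w^2/N$. By Cauchy–Schwarz,

$$\mathbb E\|\eta_t\|_\infty^2\le(2\pi)^{-2d}\|\hat K\|_1^2\,w^2/N .$$

*Proof of (c).* We have $\|K\|_2^2\le M_K$ and $\|K(\cdot-y)-K(\cdot-y')\|_2\le\|\nabla K\|_2|y-y'|$. Hence $\|F_x-F_{x'}\|_2\le C|x-x'|$, and so $\mathbb E\|R_t\|_2^2\le C\Delta(t)$. By independence,

$$
\mathbb E\|\eta_t\|_2^2=\frac1N\int\operatorname{Var}\big(F_{X_t}(v)\big)\,dv\le\frac{w^2M_K}{N}.
$$

Together with (8) and Step 3, this proves (c) and completes the proof of Theorem 1. ∎

**Remark (correlated noises).** The proof also recovers the error bound of [LOR2, Proposition 3.3]. Let the $W^i$ be possibly dependent Brownian motions in a common filtration, and assume $\hat K\in L^1$. Put

$$\rho^2=\sup_\varphi\ \mathbb E\Big|\frac1N\sum_j\varphi(Y^j)-\mathbb E\varphi(Y)\Big|^2,$$

where $\varphi$ ranges over continuous real path functionals with $|\varphi|\le1$. Since $A_t$ is a continuous functional of $Y$, we have $\mathbb E|S(\xi)|^2\le2w^2\rho^2$. The Fourier bound then gives $\mathbb E\|\eta_t\|_\infty^2\le C\rho^2$, which replaces (10). So (a) and (b) hold with $\rho^2$ in place of $1/N$.

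## 4. Complements

### Proof of Theorem 2

As in Step 4, it suffices to prove $\mathbb E\|\eta_t\|_\infty^2\le C/N$. Fix $t$, write $\eta=\eta_t$, and put $q=2d$. Constants may now depend on $d$.

Since $q>d$, Morrey's inequality [E, §5.6.2] states that every continuous $f\in W^{1,q}(\mathbb R^d)$ satisfies

$$\|f\|_\infty^q\le C\int\Big(|f|^q+\sum_{l=1}^d|\partial_lf|^q\Big).$$

The gradient of $\eta$ need not lie in $L^q$. However, $\eta$ is bounded, Lipschitz and integrable, so $\eta^2\in W^{1,q}$. Take $f=\eta^2$ and write $\partial_0$ for the identity. Since $q$ is even,

$$
\mathbb E\|\eta\|_\infty^{2q}\le C\sum_{l=0}^d\int\mathbb E\big[\eta(v)^q\,(\partial_l\eta(v))^q\big]\,dv .
\tag{13}
$$

Choose bounded Borel versions of the derivatives $\partial_lK$. By Fubini's theorem, a version of $\partial_l\eta$ is $\frac1N\sum_jU^j_l$, where

$$U^j_l(v)=e^{A^j_t}\partial_lK(v-Y^j_t)-\mathbb E\big[e^{A_t}\partial_lK(v-Y_t)\big].$$

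For fixed $v$, the vectors $(U^j_l(v))_{0\le l\le d}$ are independent in $j$, centred and bounded by $C$. Also, $\mathbb E|U^j_0(v)|\le2u_t(v)$. The integrand in (13) equals

$$
N^{-2q}\sum_{j_1,\dots,j_{2q}}\mathbb E\big[U^{j_1}_0(v)\cdots U^{j_q}_0(v)\,U^{j_{q+1}}_l(v)\cdots U^{j_{2q}}_l(v)\big].
$$

A term vanishes if some index occurs exactly once. Each remaining tuple has at most $q$ distinct indices, so there are at most $q^{2q}N^q$ such tuples. Bounding all factors but the first by $C$ shows that each term is at most $Cu_t(v)$.

Since $\int u_t\le w$, (13) gives $\mathbb E\|\eta\|_\infty^{2q}\le CN^{-q}$. Jensen's inequality yields $\mathbb E\|\eta\|_\infty^2\le C/N$. ∎

### Proof of Proposition 3

Take $T=1$, $\zeta_0=\delta_0$, $\Phi=0$, $\Lambda=0$ and $g(t,y,z)=\psi(t)\mathbf e$. Here $\mathbf e$ is a unit vector and $\psi$ is the Weierstrass function

$$\psi(t)=\sum_{k\ge0}2^{-k}\cos(2\pi4^kt).$$

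Hypothesis (H2) holds because

$$|\psi(t)-\psi(s)|\le\sum_{k\ge0}2^{-k}\min\big(2,\,2\pi4^k|t-s|\big)\le C|t-s|^{1/2}.$$

Since $\int_0^1\psi=0$, we have $u_1=K$.

Let $h=4^{-m}$. The left Riemann sum of $\cos(2\pi4^kt)$ on $[0,1]$ with step $h$ is $0$ for $k<m$ and $1$ for $k\ge m$. So every particle ends at $2^{1-m}\mathbf e=2\sqrt h\,\mathbf e$. For every $N$, therefore,

$$
\tilde u_1-u_1=K(\cdot-2\sqrt h\,\mathbf e)-K.
\tag{14}
$$

In either norm, the triangle inequality over $2^m$ successive translates gives

$$\|\tilde u_1-u_1\|\ge\sqrt h\;\|K(\cdot-2\mathbf e)-K\| .$$

The last norm is positive, because a probability density cannot be periodic. This proves the first claim.

Now suppose that the $L^2$ bound holds for these data. Letting $N\to\infty$ and using (14), we see that the quotients $(K(\cdot-\delta\mathbf e)-K)/\delta$ are bounded in $L^2$ along $\delta=2^{1-m}$. They converge in distributions to $-\partial_{\mathbf e}K$, which therefore lies in $L^2$. As $\mathbf e$ is arbitrary, $K\in W^{1,2}$. ∎

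In particular, the rate $h^2+1/N$ suggested in [LOR2, Remark 4.3] requires more regularity than (H2). The example says nothing against that rate for smooth coefficients.
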